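# On clubs of $[\lambda]^{<\kappa}$ all of whose unbounded subsets are stationary

Claude

*Autonomous unpublished manuscript*

Let $\kappa$ be regular uncountable and let $\lambda\ge\kappa$ be a cardinal. Matet asked whether each club of $[\lambda]^{<\kappa}$ must contain an unbounded non-stationary set. Shelah [Sh:698, Theorems 2.1 and 2.2] proved that the answer is yes if $\mathrm{cf}(\lambda)\ge\kappa$. His main result is that the answer is no if $\mathrm{cf}(\lambda)<\kappa$ and the club filters below $\lambda$ have bases of size at most $\lambda$, as happens when $\lambda$ is strong limit.

The first section proves both theorems directly. The main one comes down to a single inclusion, and the sets in the given bases need not even be closed. The second section, which the first does not use, treats forcing extensions and the exact condition for such a club to exist.

The results are known, and what we offer is a simpler proof. The idea of naming local objects by ordinals below $\lambda$ is Shelah's. Further credits and a comparison with the earlier proofs are in 1.5.

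## Section 1: On the two theorems of Shelah

**1.0 NOTATION:** The letter $\mu$ denotes a cardinal with $\kappa\le\mu\le\lambda$. The letters $d,e$ denote finite sets of ordinals.

**1.1 DEFINITION:**

(1) An *operation on $\mu$* is a function $f:[\mu]^{<\omega}\to[\mu]^{<\kappa}$. A set $y\subseteq\mu$ is *$f$-closed* if $f(e)\subseteq y$ for all $e\subseteq y$.

(2) A *club* of $[\mu]^{<\kappa}$ is a set $C_f=\{a\in[\mu]^{<\kappa}: a\text{ is }f\text{-closed}\}$, where $f$ is an operation on $\mu$.

(3) A set $U\subseteq[\mu]^{<\kappa}$ is *stationary* if it meets every club. It is *unbounded* if each $b\in[\mu]^{<\kappa}$ has a superset in $U$.

(4) $\mathrm{cl}_f(y)$ is the least $f$-closed superset of $y$.

**1.2 REMARKS:**

(1) The set $\mathrm{cl}_f(y)$ is reached from $y$ by adjoining all values of $f$, $\omega$ times over. So its size is at most $|y|+\kappa$, and is less than $\kappa$ if $|y|<\kappa$. In particular, clubs are unbounded, and $|y|<\mu$ implies $|\mathrm{cl}_f(y)|<\mu$.

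(2) The sets $C_f$ are the standard base of the closed unbounded filter, going back to Menas [Me75]. In [Sh:698] a club is instead the set $C_M$ of those $a\in[\mu]^{<\kappa}$ with $a\cap\kappa\in\kappa$ that are closed under the functions of $M$, a model on $\mu$ with countable vocabulary. Each club of either kind includes one of the other kind, so the choice does not affect the theorems.

[Given $M$, let $f(e)$ consist of the values of its functions on tuples from $e$, together with all ordinals below a member of $e\cap\kappa$. Then $C_f=C_M$. Given $f$, enumerate each $f(e)$ in length $|f(e)|$. For each $n\ge0$, give $M$ a function sending an $n$-tuple with range $e$ to $|f(e)|$, and a function sending that tuple and $\xi$ to the $\xi$-th member of $f(e)$, or to $0$ if there is none. Then $C_M\subseteq C_f$.]

We begin with large cofinality.

**1.3 THEOREM:** If $\mathrm{cf}(\lambda)\ge\kappa$, **then** each club $C_f$ of $[\lambda]^{<\kappa}$ has an unbounded non-stationary subset.

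*Proof:* For $\alpha<\lambda$, use 1.2(1) to choose $\gamma_\alpha\in\lambda\setminus\mathrm{cl}_f(\alpha+1)$. Let $g(\{\alpha\})=\{\gamma_\alpha\}$, and let $g(e)=\emptyset$ for all other $e$.

Any $b\in[\lambda]^{<\kappa}$ is a subset of some $\alpha<\lambda$. Then $\mathrm{cl}_f(b\cup\{\alpha\})$ is a member of $C_f$ which includes $b$, contains $\alpha$ and omits $\gamma_\alpha$. So the non-stationary set $C_f\setminus C_g$ is unbounded.

QED

Now comes the main theorem. Shelah's statement is the case in which the members of each $\mathcal F_\mu$ are clubs.

**1.4 THEOREM:** Let $\mathrm{cf}(\lambda)<\kappa$. Assume that for each $\mu<\lambda$ there is a family $\mathcal F_\mu$ of at most $\lambda$ unbounded subsets of $[\mu]^{<\kappa}$ such that every club of $[\mu]^{<\kappa}$ includes a member of $\mathcal F_\mu$. (This holds if $\lambda$ is strong limit: take all the clubs, of which there are at most $2^\mu$.)

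**Then** there is a club of $[\lambda]^{<\kappa}$ all of whose unbounded subsets are stationary.

*Proof:* As $\lambda$ is singular, we can fix a cofinal set $W\subseteq[\kappa,\lambda)$ consisting of $\mathrm{cf}(\lambda)$ cardinals. List the members of the families $\mathcal F_\mu$, $\mu\in W$, as $\langle U_\beta:\beta<\lambda\rangle$, with $U_\beta\in\mathcal F_{\mu_\beta}$ and repetitions allowed. For $\beta\in e\subseteq\lambda$, pick any $x(\beta,e)\in U_\beta$ which includes $e\cap\mu_\beta$, and put
$$f(e)=\bigcup_{\beta\in e}x(\beta,e).$$
We show that $C_f$ is as required.

Let $g$ be any operation on $\lambda$. For $\mu\in W$, let $g_\mu$ be the operation $e\mapsto g(e)\cap\mu$ on $\mu$. Choose $\beta(\mu)$ with $\mu_{\beta(\mu)}=\mu$ and $U_{\beta(\mu)}\subseteq C_{g_\mu}$. The set $b=\{\beta(\mu):\mu\in W\}$ has size less than $\kappa$, and
$$g(e)\subseteq\bigcup_{\beta\in b}f(e\cup\{\beta\})\qquad\text{for all }e\subseteq\lambda.\tag{$*$}$$
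Indeed, given $\gamma\in g(e)$, take $\mu\in W$ with $e\cup\{\gamma\}\subseteq\mu$, and let $\beta=\beta(\mu)$. The subset $x(\beta,e\cup\{\beta\})$ of $f(e\cup\{\beta\})$ includes $e$ and is $g_\mu$-closed, so it contains $\gamma$.

By $(*)$, every $f$-closed superset of $b$ is $g$-closed. An unbounded subset of $C_f$ contains such a superset, so it meets $C_g$.

QED

**1.5 REMARKS:**

(1) Shelah's proof of 1.4 is already short, and the saving is in what it relies on. It lifts the local clubs to $[\lambda]^{<\kappa}$ and uses the fact that the diagonal intersection of the lifts is a club. It then projects a given club down by taking hulls, and uses the fact that the projections are clubs. Finally it recovers the closure of a set $a$ from its traces $a\cap\mu$. The later proof by Matet and Shelah of a more general result [MaSh:869, Proposition 2.1] first represents the local clubs by functions, and again argues through the traces.

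The proof above uses no lifting, normality, hulls or traces, and no representation of the sets $U_\beta$. It asks of $U_\beta$ only for one member above each finite set. A finite union takes over the job of the diagonal intersection, and $C_f$ is a club by definition.

(2) Shelah's proof of 1.3 builds a continuous chain of elementary submodels and analyses which layers of the chain a set meets. Here it is replaced by the familiar diagonal argument showing that $\lambda$ functions on $\lambda$ do not dominate.

(3) Collecting $\mathrm{cf}(\lambda)$ names in one small set comes from [Sh:698], as does cutting a function down to $\mu$ (see Theorem 1.4 there). Picking a member of a club above each point is the usual way to compare dominating numbers with the cofinality of the non-stationary ideal. See the proof of [MRSh:799, Theorem 1.14], which extends a result of Landver, and compare [MPSh:713, Section 9]. Our step is to make these choices the definition of the club itself.

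(4) The set $b$ in 1.4 has size at most $\mathrm{cf}(\lambda)$, and no smaller bound works for any club. Indeed, the proof of 1.3 applies to every $b\in[\lambda]^{<\kappa}$ that is bounded in $\lambda$, whatever $\mathrm{cf}(\lambda)$ is.

## Section 2: On forcing and on the exact condition

An inclusion like $(*)$ is also necessary.

**2.1 OBSERVATION:** For an operation $f$ on $\lambda$, the following are equivalent:

(a) All unbounded subsets of $C_f$ are stationary.

(b) For each operation $g$ on $\lambda$ there is $b\in[\lambda]^{<\kappa}$ such that $g(e)\subseteq\mathrm{cl}_f(b\cup e)$ for all $e\subseteq\lambda$.

*Proof:* If (a) holds, then $C_f\setminus C_g$ is not unbounded, so some $b\in[\lambda]^{<\kappa}$ has no superset in it. Hence each $\mathrm{cl}_f(b\cup e)$ is $g$-closed, which gives (b). If (b) holds, then every $f$-closed superset of $b$ is $g$-closed, which gives (a).

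QED

Together with 1.4, the next statement yields [Sh:698, Theorem 2.3(b)].

**2.2 THEOREM:** If $f$ satisfies 2.1(a), **then** the same $f$ satisfies 2.1(a) in every $\kappa$-c.c. forcing extension.

*Proof:* The forcing preserves $\lambda$ and the regularity of $\kappa$. Let $g$ be an operation on $\lambda$ in the extension, and fix a name which is forced to denote such an operation. In the ground model, let $g'(e)$ be the set of ordinals that some condition forces into $g(e)$. By the chain condition and the regularity of $\kappa$, we have $|g'(e)|<\kappa$. So $g'$ is an operation, and $g(e)\subseteq g'(e)$ for all $e$. Since $\mathrm{cl}_f$ is absolute, the set $b$ given by 2.1(b) for $g'$ also serves for $g$.

QED

The following characterization is due to Matet, Péan and Shelah [MPSh:813]. We know that paper through the account in [MaSh:869], and we do not rely on it. The proof that (b) implies (a) returns to Shelah's argument with traces.

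**2.3 THEOREM:** The following are equivalent:

(a) Some club of $[\lambda]^{<\kappa}$ has no unbounded non-stationary subset.

(b) $\mathrm{cf}(\lambda)<\kappa$, and for each $\mu<\lambda$ there is a family $\mathcal F_\mu$ of at most $\lambda$ clubs of $[\mu]^{<\kappa}$ such that every club of $[\mu]^{<\kappa}$ includes an intersection of fewer than $\kappa$ of them.

*Proof:* Assume (b). Define $W$, $U_\beta$ and $f$ as in 1.4, and write $U_\beta=C_{h_\beta}$. If $\beta\in a\in C_f$ and $e\subseteq a\cap\mu_\beta$, then
$$h_\beta(e)\subseteq x(\beta,e\cup\{\beta\})\subseteq a\cap\mu_\beta .$$
Thus $a\cap\mu_\beta\in U_\beta$ whenever $\beta\in a\in C_f$.

Given an operation $g$ on $\lambda$, choose for each $\mu\in W$ fewer than $\kappa$ indices $\beta$ with $\mu_\beta=\mu$, such that the intersection of the corresponding $U_\beta$ is included in $C_{g_\mu}$. The set $b$ of all chosen indices has size less than $\kappa$. If $b\subseteq a\in C_f$, then $a\cap\mu$ is $g_\mu$-closed for all $\mu\in W$, so $a$ is $g$-closed. Hence $C_f$ witnesses (a).

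Now let $C_f$ witness (a). By 1.3, $\mathrm{cf}(\lambda)<\kappa$. Fix $\mu<\lambda$. For $d\subseteq\lambda$, define an operation on $\mu$ by $h_d(e)=\mathrm{cl}_f(d\cup e)\cap\mu$, and let $\mathcal F_\mu$ consist of the clubs $C_{h_d}$. There are at most $\lambda$ of them.

Given an operation $g$ on $\mu$, extend it to $\lambda$ with value $\emptyset$ and take $b$ from 2.1(b). A directed union of $f$-closed sets is $f$-closed, so $\mathrm{cl}_f(b\cup e)=\bigcup_{d\subseteq b}\mathrm{cl}_f(d\cup e)$. Therefore $g(e)\subseteq\bigcup_{d\subseteq b}h_d(e)$ for all $e\subseteq\mu$, and so $\bigcap_{d\subseteq b}C_{h_d}\subseteq C_g$. Since $b$ has fewer than $\kappa$ finite subsets, (b) holds.

QED
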